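\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Bifurcation sets and higher spectral flow for continuous families of $C^2$ functionals of Fredholm type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
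\maketitle

\begin{abstract}
For an arbitrary path of self-adjoint Fredholm operators, we determine all sets which occur as the bifurcation set of a continuous family of $C^2$ functionals having this path as its Hessians. This gives the optimal lower bound for the number of bifurcation points, with no hypothesis on the singular set. We then extend the spectral flow criterion to any number of parameters. Over a disc, bifurcation occurs whenever the index of the Hessians in real $K$-theory is non-zero, even if the $J$-homomorphism annihilates it. Over a general parameter space, every component of its Chern character forces bifurcation and bounds the dimension of the bifurcation set. The proof uses higher Franz--Reidemeister torsion. We apply the results to periodic orbits of Hamiltonian systems.
\end{abstract}

\section{Introduction}

Let $U$ be an open neighborhood of $0$ in a real separable Hilbert space $H$ and let $\Lambda$ be a topological space. We study functions $\psi\colon\Lambda\times U\to\R$ such that each $\psi_\la=\psi(\la,\cdot)$ is $C^2$, and such that $\psi$ and its first two derivatives in $x$ are continuous on $\Lambda\times U$. We suppose throughout that $\psi_\la(0)=0$, that $\nabla\psi_\la(0)=0$, and that the Hessian $L_\la$ of $\psi_\la$ at $0$ lies in the space $\Phi_S(H)$ of bounded self-adjoint Fredholm operators. These are the continuous families of Fredholm $C^2$ functionals of \cite{PW}. For short, we call $\psi$ a \emph{family with Hessians $L$}.

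\begin{defi}
The bifurcation set $B(\psi)$ consists of those $\la_*\in\Lambda$ for which $(\la_*,0)$ lies in the closure of $\{(\la,x): x\neq0,\ \nabla\psi_\la(x)=0\}$.
\end{defi}

The set $B(\psi)$ is closed, and the implicit function theorem places it inside the singular set $\Sigma(L)=\{\la:\ker L_\la\neq0\}$. The question is what else can be said about $B(\psi)$ when only $L$ is known.

Let first $\Lambda=I=[a,b]$, with $L_a$ and $L_b$ invertible. Fitzpatrick, Pejsachowicz and Recht \cite{FPR} discovered that a non-zero spectral flow $\sfl(L,I)$ forces bifurcation. Pejsachowicz and Waterstraat \cite[Theorem 2.1]{PW} proved this for the present class of families. They also showed that, if $\Sigma(L)$ is finite, there are at least $|\sfl(L,I)|/m$ bifurcation points, where $m=\max_\la\dim\ker L_\la$. The estimate is still used with this finiteness hypothesis; see \cite{CJW,GPW}. In the opposite direction, Alexander and Fitzpatrick \cite{AF} proved that near an isolated singular point with zero spectral flow there is a family with the given Hessians and no bifurcation.

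For several parameters, the results of \cite{PW} and \cite{PoW} come from restricting the family to paths. They use a cohomology class of degree one and find bifurcation sets of codimension at most one. Bifurcation in higher codimension has been detected by means of the $J$-homomorphism, following Alexander \cite{Al}; see \cite{Pe,SW}, and \cite{Ba} for the Conley index over a parameter space. The $J$-homomorphism retains only the stable fibre homotopy type of a sphere bundle, and over a sphere of positive dimension it takes finitely many values.

We improve the theorem of \cite{PW} in two directions.

First, we solve the one-parameter problem completely. Theorem \ref{thm:set} lists the possible bifurcation sets for every path $L$. It follows that the bound $|\sfl(L,I)|/m$ holds whenever $\Sigma(L)$ contains no interval, that it is false in general, and that the correct general bound for $m\ge2$ is $\min\{2,|\sfl(L,I)|/m\}$. The necessity of our condition is a critical group argument of a familiar kind (cf.\ \cite{CL,MW,Lu}). The main point is its sufficiency, which extends \cite{AF} from an isolated singular point to arbitrary singular sets and prescribed bifurcation sets.

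Second, we replace the interval by a disc of any dimension $k$. The spectral flow is then replaced by the Atiyah--Singer index $\Sf(L)\in KO^1(D^k,S^{k-1})$, and Theorem \ref{thm:multi} says that $\Sf(L)\neq0$ implies bifurcation. No passage to the $J$-homomorphism is needed. For general parameter spaces we prove the same statement modulo torsion.

The topological idea behind the second result comes from another subject. Waldhausen \cite{Wa} associated a bundle of ``tubes'' to a vector bundle, and B\"okstedt \cite{Bo} proved that rationally nothing is lost in this way. Kragh \cite{Kr} and Abouzaid, Courte, Guillermou and Kragh \cite{ACGK} combined this with a theorem of Adams in order to study generating functions of exact Lagrangians. In particular, \cite{Kr} treats smooth functions which are standard at infinity and have a single, non-degenerate, critical point. We follow the same division into a rational part and a part due to Adams, and our auxiliary cubic variable is a variant of the doubling in \cite{ACGK}. What we add is the construction of a smooth bundle of closed manifolds from any family of possibly degenerate $C^2$ germs without bifurcation. To this bundle we apply Igusa's higher torsion \cite{Ig1,Ig2}.

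Section \ref{sec:mt} contains the statements. Section \ref{sec:sfl} collects the properties of the spectral flow and reduces the problem to finite dimensions. The one-parameter results are proved in Section \ref{sec:one} and the several-parameter results in Section \ref{sec:multi}. Section \ref{sec:ham} deals with Hamiltonian systems.

\section{The main theorems}\label{sec:mt}

Let $L\colon I=[a,b]\to\Phi_S(H)$ be a path. As in \cite[Section 7]{PW}, the spectral flow of a path with possibly singular ends is that of $L+\delta\,\Id$ for small $\delta>0$. We put
\[
W(\la)=\{q\in\Z:\ \sfl(L,[a,\la])-\dim\ker L_\la\le q\le\sfl(L,[a,\la])\}.
\]

\begin{theorem}\label{thm:set}
Let $L\colon I\to\Phi_S(H)$ be any continuous path and let $B\subset I$. There exists a family $\psi$ with Hessians $L$ and $B(\psi)=B$ if and only if $B$ is a closed subset of $\Sigma(L)$ and every component $\Delta$ of $I\setminus B$ satisfies at least one of the conditions
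\[
\text{\rm(a)}\quad\bigcap_{\la\in\Delta}W(\la)\neq\emptyset,
\qquad\qquad
\text{\rm(b)}\quad\Delta\subset\Sigma(L).
\]
\end{theorem}

Thus, for every $L$, the least possible number of bifurcation points equals the least number of singular points needed to cut $I$ into intervals of the types (a) and (b). In terms of the total spectral flow we obtain the following.

\begin{cor}\label{cor:count}
Let $\psi$ be a family with Hessians $L$ over $I$. Assume that $L_a$ and $L_b$ are invertible and that $m=\max_\la\dim\ker L_\la\geq1$.
\begin{itemize}
\item[i)] If $\Sigma(L)$ has empty interior, or if $m=1$, then
\begin{equation}\label{count}
\sum_{\la\in B(\psi)}\dim\ker L_\la\ \ge\ |\sfl(L,I)|.
\end{equation}
In particular, there are at least $|\sfl(L,I)|/m$ bifurcation points.
\item[ii)] There are always at least $\min\{2,|\sfl(L,I)|/m\}$ bifurcation points. For every $m\geq2$ and every value of the spectral flow, there is a $C^\infty$ family with these data and at most two bifurcation points.
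\item[iii)] Let $B_0$ be the set of points each neighborhood of which contains an interval with non-singular ends and non-zero spectral flow. If $\Sigma(L)$ has empty interior, the bifurcation sets of the families with Hessians $L$ are exactly the closed sets $B$ with $B_0\subset B\subset\Sigma(L)$.
\end{itemize}
\end{cor}

Theorem \ref{thm:set} also finds bifurcation which the spectral flow between non-singular points misses. Let $L_\la=\diag(g(\la),\la^2-1)$ on $[-3,3]$, where $g\geq0$ has zero set $[-2,2]$. Then $L_\la$ is positive definite whenever it is invertible. But $W(\pm3)=\{0\}$, while $0\notin W(\la)$ for $|\la|<1$. So every family with these Hessians has at least two bifurcation points.

\medskip

We turn to several parameters. A map $L\colon\Lambda\to\Phi_S(H)$ is \emph{admissible} on a pair $(\Lambda,\Lambda_0)$ if $L_\la$ is invertible for $\la\in\Lambda_0$. On a finite CW pair it has an index $\Sf(L)\in KO^1(\Lambda,\Lambda_0)$, which we call the \emph{higher spectral flow}. The components of its Chern character,
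\[
\sfl_d(L)\in H^d(\Lambda,\Lambda_0;\Q),\qquad d=1,5,9,\dots,
\]
are defined on arbitrary pairs (see Section \ref{sec:sfl}). The group $KO^1(D^k,S^{k-1})\cong\widetilde{KO}(S^{k-1})$ is $\Z$ for $k\equiv1 \pmod 4$, is $\Z_2$ for $k\equiv2,3\pmod 8$, and vanishes otherwise. For $k=1$ the class $\Sf(L)$ is the usual spectral flow.

\begin{theorem}\label{thm:multi}
Let $\Lambda$ be path connected, let $\emptyset\neq\Lambda_0\subset\Lambda$, and let $\psi$ be a family whose Hessians $L$ are admissible on $(\Lambda,\Lambda_0)$.
\begin{itemize}
\item[i)] If $(\Lambda,\Lambda_0)=(D^k,S^{k-1})$, $k\geq1$, and $\Sf(L)\neq0$, then $B(\psi)\neq\emptyset$.
\item[ii)] If $\sfl_d(L)\neq0$ for some $d$, then $B(\psi)\neq\emptyset$. On a finite CW pair, this hypothesis means that $\Sf(L)$ has infinite order.
\end{itemize}
\end{theorem}

For example, let $\mathbb H$ denote the quaternions and consider on $\mathbb H^2=\R^8$ the operators
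\[
L_\la=\begin{pmatrix}t&z^{24}\\ \bar z^{24}&-t\end{pmatrix},\qquad\la=(t,z)\in D^5\subset\R\times\mathbb H.
\]
Their negative spaces over $S^4$ form the pull-back of the quaternionic Hopf bundle by a map of degree $24$, so $\Sf(L)=\pm24$. The spectral flow along every path with non-singular ends is zero. The $J$-class of the bundle is zero as well, because $\widetilde J(S^4)=\Z_{24}$. Nevertheless, $0$ is a bifurcation point of every family with these Hessians.

\begin{cor}\label{cor:dim}
Let $\psi$ be a family with Hessians $L$ over a connected orientable topological $n$-manifold $\Lambda$ without boundary, and let $\Lambda_0=\Lambda\setminus\Sigma(L)\neq\emptyset$. If $\sfl_d(L)\neq0$, then $B(\psi)$ has covering dimension at least $n-d$. This bound is attained for every $d\equiv1\pmod4$ and $n\geq d$.
\end{cor}

For $d=1$, compare \cite[Remark 2.3]{PW} and \cite{PoW}. At an isolated singular point, and in a stable range, the criterion of Theorem \ref{thm:multi} is also necessary. This is a several-parameter form of the theorem of \cite{AF}.

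\begin{prop}\label{prop:conv}
Let $k\geq2$ and let $L\colon D^k\to\Phi_S(H)$ have $\Sigma(L)=\{0\}$. Suppose that, for small $\la\neq0$, the eigenvalue $0$ of $L_0$ splits into $p\geq k$ positive and $q\geq k$ negative eigenvalues, counted with multiplicity. Then $0$ is a bifurcation point of every family with Hessians $L$ defined for $\la$ near $0$ if and only if $\Sf(L)\neq0$.
\end{prop}

\begin{rem}
{\rm The hypothesis $\Lambda_0\neq\emptyset$ is needed. For any $L$, the family $t^3+t\|x\|^2+\frac12\ip{L_\la x}{x}$ on $\R\times H$ has Hessians $0\oplus L$ and no bifurcation. We leave open whether every non-zero class $\Sf(L)$ of finite order forces bifurcation on pairs other than discs.}
\end{rem}

\section{The spectral flow}\label{sec:sfl}

We write $\Sym(n)$ for the space of real symmetric $n\times n$ matrices, and $\mu(A)$, $\nu(A)$ for the Morse index and the nullity of $A\in\Sym(n)$.

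The spectral flow of paths with invertible ends is homotopy invariant, is additive under direct sums and concatenation, vanishes on invertible paths, and is unchanged by a cogredience $L_\la\mapsto M_\la^*L_\la M_\la$ with $M_\la$ invertible \cite{FPR,PW}. The last property persists for singular ends. Indeed, $M^*LM+\delta((1-t)M^*M+t\,\Id)$ has invertible ends for all $t\in[0,1]$ when $\delta>0$ is small. For a path $\ell$ in $\Sym(n)$ we have $\sfl(\ell,[a,\la])=\mu(\ell_a)-\mu(\ell_\la)$.

For the higher spectral flow we use the theorem of Atiyah and Singer \cite{AS}; see also Karoubi \cite{Ka}. It says that the strongly indefinite self-adjoint Fredholm operators on a real Hilbert space form a classifying space for $KO^{1}=KO^{-7}$. The invertible ones form a contractible subspace, by Kuiper's theorem. Given an admissible $L$ on a finite CW pair, put $\hat L=L\oplus\Id\oplus(-\Id)$, with two infinite dimensional summands. Then $\Sf(L)\in KO^1(\Lambda,\Lambda_0)$ is the class of $\hat L$. With the appropriate choice of sign, it has the following standard properties.
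\begin{itemize}
\item[i)] $\Sf$ is natural for maps of pairs, invariant under admissible homotopies, additive under direct sums, and zero on invertible families.
\item[ii)] If $\dim H<\infty$, then $\Sf(L)=-\partial^*[E^-]$. Here $E^\pm\to\Lambda_0$ are the bundles of positive and negative spaces of $L$, and $\partial^*\colon KO(\Lambda_0)\to KO^1(\Lambda,\Lambda_0)$ is the coboundary.
\item[iii)] If the image of $\Sf(L)$ in $KO^1(\Lambda)$ is zero, then $\hat L$ is homotopic to a constant map.
\end{itemize}
The Chern character of the complexification commutes with $\partial^*$ and gives an isomorphism
\[
KO^1(\Lambda,\Lambda_0)\otimes\Q\cong\bigoplus_{j\ge0}H^{4j+1}(\Lambda,\Lambda_0;\Q).
\]
The class $\sfl_d(L)$ is the component of degree $d$ of the image of $\Sf(L)$. By naturality these classes are pulled back from universal ones, and so they are defined on arbitrary pairs. For a real vector bundle $E$, we write $\ch_i(E)$ for the component of degree $i$ of $\ch(E\otimes\mathbb C)$.

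The next lemma combines the cogredient parametrix of \cite{FPR} with the Lyapunov--Schmidt reduction.

\begin{lemma}\label{lem:red}
Let $\Lambda$ be a compact metric space and let $L\colon\Lambda\to\Phi_S(H)$ be homotopic to a constant. There are an orthogonal splitting $H=X\oplus Y$ with $\dim X<\infty$, and a map $M\colon\Lambda\to GL(H)$ homotopic to $\Id$, such that
\[
M_\la^*L_\la M_\la=\ell_\la\oplus T_\la,\qquad T_\la\in GL(Y).
\]
Moreover, a set is the bifurcation set of a family with Hessians $L$ if and only if it is the bifurcation set of a family with Hessians $\ell$.
\end{lemma}

\begin{proof}
We may assume $\dim H=\infty$. Let $\mathcal A=C(\Lambda,\mathcal L(H))$ and let $\mathcal K$ be the ideal of families of compact operators. A Fredholm family is invertible in $\mathcal A/\mathcal K$, since local parametrices can be patched by a partition of unity. Let $u,v\in\mathcal A/\mathcal K$ be invertible and self-adjoint, with $v$ close to $u$. The binomial series defines $c=(u^{-1}v)^{1/2}$. Then $c^*=ucu^{-1}$, so $c^*uc=v$, and $c$ lifts to an element of $\mathcal A$ close to $\Id$.

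Call $L$ and $L'$ equivalent if $L'-M^*LM\in\mathcal K$ for some invertible $M$ homotopic to $\Id$. We have just seen that the equivalence classes are open. Hence homotopic families are equivalent. Every component of $\Phi_S(H)$ contains an operator $R$ with $R^2=\Id$, so we can arrange that $M^*LM=R+K$ with $K\in\mathcal K$.

Choose orthogonal projections $\Pi_n$ of finite rank which commute with $R$ and tend strongly to $\Id$. Then $\|(\Id-\Pi_n)K_\la\|\to0$ uniformly in $\la$. Taking $X=\Pi_nH$ with $n$ large, we get
\[
R+K_\la=\begin{pmatrix}A_\la&C_\la^*\\ C_\la&T_\la\end{pmatrix}
\]
with $T_\la$ invertible. The further cogredience by $(x,y)\mapsto(x,y-T_\la^{-1}C_\la x)$ makes this matrix block diagonal.

Given $\psi$ with Hessians $L$, apply \cite[Lemma 4.2]{PW} to $\psi_\la\circ M_\la$; its proof uses only the compactness of the parameter space. The $Y$-component of the gradient vanishes near $0$ exactly on a graph $y=y_\la(x)$, and $f_\la(x)=\psi_\la(M_\la(x,y_\la(x)))$ is a continuous family of $C^2$ functions with $B(f)=B(\psi)$. Its Hessians are $\ell$, because $Dy_\la(0)=0$. Conversely, given $f$, define $\psi$ by $\psi_\la(M_\la(x,y))=f_\la(x)+\frac12\ip{T_\la y}{y}$.
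\end{proof}

The reduction preserves the dimensions of the kernels, the spectral flow and the higher spectral flow. For a path it therefore gives
\begin{equation}\label{window}
W(\la)=\{\mu(\ell_a)-q:\ \mu(\ell_\la)\le q\le\mu(\ell_\la)+\nu(\ell_\la)\}.
\end{equation}
Since non-zero eigenvalues keep their sign under small perturbations, it follows that
\begin{equation}\label{usc}
W(\la)\subset W(\la_0)\quad\text{for all $\la$ near $\la_0$.}
\end{equation}

\section{Proof of Theorem \ref{thm:set} and Corollary \ref{cor:count}}\label{sec:one}

By Lemma \ref{lem:red} we may replace $L$ by a path $\ell$ in $\Sym(n)$.

We begin with necessity. We use three properties of the critical groups $C_q(f,0)$ of an isolated critical point of a $C^2$ function on $\R^n$, with coefficients in a field \cite[Chapter 8]{MW}. They are constant along a $C^1$-continuous path of functions having $0$ as their only critical point in a fixed closed ball. At a non-degenerate point of Morse index $\mu$ one has $C_\mu\neq0$. At a point of Morse index $\mu$ and nullity $\nu$ one has $C_q=0$ unless $\mu\le q\le\mu+\nu$.

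Let $f$ have Hessians $\ell$, and let $\Delta$ be a component of $I\setminus B(f)$ for which (b) fails. Choose $\la_0\in\Delta$ with $\ell_{\la_0}$ invertible and put $q=\mu(\ell_{\la_0})$. Let $\la\in\Delta$. The segment from $\la_0$ to $\la$ is compact and misses $B(f)$, so along it $0$ is the only critical point in a fixed ball. Hence $C_q(f_\la,0)\cong C_q(f_{\la_0},0)\neq0$, and $\mu(\ell_\la)\le q\le\mu(\ell_\la)+\nu(\ell_\la)$. By \eqref{window}, condition (a) holds.

\medskip

Sufficiency rests on two lemmas. In both we use the following consequence of partitions of unity. Suppose that at each point of a metric space we have a condition on a positive number, which persists when the number is decreased and which can be met locally by constants. Then it can be met by a positive continuous function.

Let $\mathcal P$ be the space of functions on $\R^n$ which are positively homogeneous of degree two and $C^2$ away from $0$. We put
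\[
\|\varphi\|=\max_{|x|=1}\sum_{j=0}^2|D^j\varphi(x)|,\qquad
\kappa(\varphi)=\min_{|x|=1}|\nabla\varphi(x)|.
\]
The first lemma turns a deformation in $\mathcal P$ into a single function, by running through the deformation slowly as $x\to0$.

\begin{lemma}\label{lem:slow}
Let $\Lambda$ be a compact metric space, $O\subset\Lambda$ open, $\ell\colon\Lambda\to\Sym(n)$ continuous and $Q_\la(x)=\frac12\ip{\ell_\la x}{x}$. Let $\varphi\colon O\times[0,1]\to\mathcal P$ be continuous, with $\varphi(\la,0)=Q_\la$ and $\kappa(\varphi(\la,s))>0$ for $s>0$. Then there is a family $f\colon\Lambda\times\R^n\to\R$ with Hessians $\ell$ such that $f_\la$ has no non-zero critical point for $\la\in O$, and $f_\la=Q_\la$ for $\la\notin O$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ on $\R^n$ which equals $1$ for $|x|\le0.6$ and $0$ for $|x|\ge0.9$. By scaling, there is $c\geq1$ such that
\begin{equation}\label{scale}
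|D^j\big(\chi(2^ix)\,r(x)\big)|\le c\,\|r\|\,|x|^{2-j}
\qquad(r\in\mathcal P,\ \ i\geq0,\ \ j=0,1,2,\ \ x\neq0).
\end{equation}
Let $\rho\ge0$ be a continuous function on $\Lambda$ which is positive exactly on $O$. Choose a continuous $s_0\colon O\to(0,1]$ such that $\|\varphi(\la,s)-Q_\la\|\le\rho(\la)$ for $s\le s_0(\la)$. Choose also a continuous function $\delta$ on $O\times(0,1]$, with $0<\delta(\la,s)<s$, such that
\begin{equation}\label{step}
c\,\|\varphi(\la,s')-\varphi(\la,s)\|<\kappa(\varphi(\la,s))\quad\text{for }s-\delta(\la,s)\le s'\le s.
\end{equation}
Define $s_{i+1}(\la)=s_i(\la)-\delta(\la,s_i(\la))$. This decreasing sequence cannot have a positive limit, because $\delta$ is positive and continuous. By Dini's theorem, $s_i\to0$ uniformly on compact subsets of $O$.

Put $\varphi_i(\la)=\varphi(\la,s_i(\la))$ for $\la\in O$ and $\varphi_i(\la)=Q_\la$ otherwise. Since $\|\varphi_i(\la)-Q_\la\|\le\rho(\la)$, each $\varphi_i\colon\Lambda\to\mathcal P$ is continuous. Since the sets $\{\rho\geq\varepsilon\}$, $\varepsilon>0$, are compact subsets of $O$, we also have
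\[
\varepsilon_i:=\sup_{\la\in\Lambda}\|\varphi_i(\la)-Q_\la\|\to0.
\]
Omitting $\la$ from the notation, set $f(0)=0$, $f=\varphi_0$ for $|x|\geq1$, and
\[
f(x)=\varphi_i(x)+\chi(2^ix)\big(\varphi_{i+1}(x)-\varphi_i(x)\big)\quad\text{for }2^{-i-1}\le|x|\le2^{-i}.
\]
Near the sphere $|x|=2^{-i}$ we have $f=\varphi_i$. So $f$ is a continuous family of $C^2$ functions away from $x=0$. On the $i$-th shell, \eqref{scale} gives
\[
|D^j(f-Q)(x)|\le2c\,(\varepsilon_i+\varepsilon_{i+1})\,|x|^{2-j},\qquad j=0,1,2.
\]
Hence $f$ is a continuous family of $C^2$ functions on all of $\R^n$, with Hessians $\ell$. Finally, for $\la\in O$, \eqref{scale} and \eqref{step} show that on the $i$-th shell
\[
|\nabla f(x)|\geq\big(\kappa(\varphi_i)-c\,\|\varphi_{i+1}-\varphi_i\|\big)|x|>0.\qedhere
\]
\end{proof}

The second lemma provides the deformations.

\begin{lemma}\label{lem:gap}
Let $\Delta$ be an interval, not necessarily compact, and let $A\colon\Delta\to\Sym(n)$ be continuous. Suppose that the integer $q$ satisfies $\mu(A_\la)\le q\le\mu(A_\la)+\nu(A_\la)$ for all $\la$. Then there is a continuous map $A\colon\Delta\times[0,1]\to\Sym(n)$ such that $A(\la,0)=A_\la$ and $A(\la,s)$ is invertible of Morse index $q$ for $s>0$.
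\end{lemma}

\begin{proof}
We use induction on $m=\max\nu(A_\la)$. For $m=0$ take $A(\la,s)=A_\la$. Let $m\geq1$. The set $Z=\{\la:\nu(A_\la)=m\}$ is closed in $\Delta$. The induction hypothesis, applied on each component of $\Delta\setminus Z$, gives $A(\la,s)$ for $\la\notin Z$. Multiplying $s$ by a small positive continuous function of $\la$, we may assume that $\|A(\la,s)-A_\la\|\le\dist(\la,Z)$. Setting $A(\la,s)=A_\la$ for $\la\in Z$, we then obtain a continuous map on $\Delta\times[0,1]$. It remains to correct it near $Z$.

On an open neighborhood $N$ of $Z$, the $m$ eigenvalues of $A_\la$ of least modulus are separated from the others. Their eigenspaces span a vector bundle $E$ over $N$, which over $Z$ is the bundle of kernels. The components of $N$ are intervals, so $E$ and $E^\perp$ have continuous orthonormal frames. In these frames, let $D(\la,s)$ be the diagonal block of $A(\la,s)$ belonging to $E^\perp$. It is invertible on $Z\times[0,1]$. We shrink $N$ so that $D$ is invertible on $N\times[0,1]$ and every component of $N$ meets $Z$. Now write
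\begin{equation}\label{schur}
A=\begin{pmatrix}G+C^*D^{-1}C&C^*\\ C&D\end{pmatrix},\qquad G(\la,s)\in\Sym(m).
\end{equation}
This matrix is cogredient to $G\oplus D$, and $G=0$ on $Z\times[0,1]$. The integer $q'=q-\mu(D)$ is constant over each component of $N$. The hypothesis at a point of $Z$ shows that $0\le q'\le m$.

The invertible matrices in $\Sym(m)$ of norm one and Morse index $q'$ form a path connected space. Fix a point $G_0$ in it, depending only on $q'$. The map $G/\|G\|$ sends $(N\setminus Z)\times(0,1]$ into this space, and the components of its domain are contractible. Hence there is a homotopy $g_t$ of such maps with $g_1=G/\|G\|$ and $g_t=G_0$ for $t\le\frac12$. We put $g_0=G_0$ over $Z$ as well.

Choose a continuous $\rho\colon\Delta\to[0,\infty)$ with zero set $Z$ and with $\rho\geq2$ outside $N$. On the set where $\rho(\la)<s$, replace $G$ in \eqref{schur} by
\begin{equation}\label{cone}
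G'(\la,s)=\big(\|G(\la,s)\|+s-\rho(\la)\big)\;g_{\rho(\la)/s}(\la,s).
\end{equation}
This matrix is invertible of Morse index $q'$. It is continuous at the points of $Z\times(0,1]$, near which the last factor equals $G_0$. The formula gives $G$ where $\rho(\la)=s>0$, and it tends to $0=G$ at the points of $Z\times\{0\}$. The modified map is therefore continuous and has the required properties.
\end{proof}

Now let $B$ satisfy the conditions of Theorem \ref{thm:set}. We construct the map $\varphi$ of Lemma \ref{lem:slow} for $O=I\setminus B$, separately on each component $\Delta$.

If (a) holds, then by \eqref{window} Lemma \ref{lem:gap} applies to $\ell|_\Delta$ for some $q$. We take $\varphi(\la,s)(x)=\frac12\ip{A(\la,s)x}{x}$.

If (b) holds, then Lemma \ref{lem:gap} applies to the path $\ell_\la^2$ with $q=1$. For $s>0$, the resulting matrix $A(\la,s)$ has exactly one negative eigenvalue. Since $\Delta\times(0,1]$ is contractible, we can choose a corresponding unit eigenvector $e=e(\la,s)$ continuously. From $\ip{Ae}{e}<0$ we get
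\begin{equation}\label{almost}
|\ell_\la e|^2\le\|\ell_\la^2-A(\la,s)\|.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $e^\perp$, and set
\[
\varphi(\la,s)(x)=\tfrac12\ip{\ell_\la\Pi x}{\Pi x}+s\,|x|\,\ip{e}{x}.
\]
We have $\|\ell_\la-\Pi\ell_\la\Pi\|\le2|\ell_\la e|$. So \eqref{almost} shows that $\varphi$ extends continuously to $s=0$ by $Q_\la$. For $s>0$ and $x\neq0$, the derivative of $\varphi(\la,s)$ in the direction $e$ is
\[
s\big(|x|+\ip{e}{x}^2/|x|\big)>0,
\]
and hence $\kappa(\varphi(\la,s))>0$.

Let $f$ be the family given by Lemma \ref{lem:slow}. The open set $O$ contains no bifurcation point. For $\la\in B$, every vector of $\ker\ell_\la\neq0$ is a critical point of $f_\la=Q_\la$. Thus $B(f)=B$, and Theorem \ref{thm:set} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:count}]
We claim that \eqref{count} holds whenever all components of $I\setminus B(\psi)$ satisfy (a). This is clear if $B(\psi)$ is infinite. Otherwise let $\la_1<\dots<\la_N$ be its points and $\Delta_0,\dots,\Delta_N$ the components, and choose $q_i\in\bigcap_{\Delta_i}W(\la)$. Then $q_0=0$ and $q_N=\sfl(L,I)$. By \eqref{usc}, both $q_{i-1}$ and $q_i$ lie in $W(\la_i)$, so $|q_i-q_{i-1}|\le\dim\ker L_{\la_i}$. Summing proves the claim.

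If $\Sigma(L)$ has empty interior, (b) never occurs. If $m=1$, then \eqref{usc} shows that $W$ is constant on every interval in $\Sigma(L)$, so (b) implies (a). This proves i).

If there is at most one bifurcation point, every component contains $a$ or $b$, and again (b) does not occur. This gives the bound in ii). For the examples, let $g\geq0$ be smooth with zero set $[a',b']\subset(a,b)$, $a'<b'$. Let $A$ be a smooth path of diagonal matrices which is singular only inside $(a',b')$, has the prescribed spectral flow, and has maximal nullity $m-1$. Put
\[
\psi_\la(t,x)=g(\la)t^2+t^3+t|x|^2+\tfrac12\ip{A_\la x}{x}.
\]
The Hessians $2g(\la)\oplus A_\la$ have the required data and are invertible outside $[a',b']$. On $[a',b']$ we have $\partial_t\psi_\la=3t^2+|x|^2$. Hence $B(\psi)\subset\{a',b'\}$.

For iii), let $\Delta$ be a relatively open interval in $I$. Its non-singular points are dense. So, by \eqref{usc}, condition (a) holds if and only if $\sfl(L,[a,\la])$ is the same for all non-singular $\la\in\Delta$. By subdivision and concatenation, this is equivalent to $\Delta\cap B_0=\emptyset$.
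\end{proof}

\section{Proof of Theorem \ref{thm:multi}, Corollary \ref{cor:dim} and Proposition \ref{prop:conv}}\label{sec:multi}

In the following two propositions, $P$ is a compact connected smooth manifold with non-empty boundary. Moreover, $f$ is a family over $P$, defined near $0\in\R^n$, whose Hessians $\ell$ are invertible on $\partial P$. The bundles $E^\pm\to\partial P$ of positive and negative spaces are given smooth structures, which are unique up to isomorphism. We write $S(E)$ for the sphere bundle of $E$.

\begin{prop}\label{prop:bundle}
If $B(f)=\emptyset$, there is a smooth bundle $V\to P$ with closed fibres whose restriction to $\partial P$ is smoothly isomorphic to
\[
S(E^+\oplus\R)\times_{\partial P}S(E^-\oplus\R).
\]
\end{prop}

\begin{proof}
\emph{Step 1: normalization.} Attach a collar to $P$. Along it, first interpolate linearly between $f_\la$ and its quadratic part. Then deform $\frac12\ell_\la$ through invertible symmetric matrices to a smooth family of orthogonal involutions. The Hessians on the collar are invertible, so no bifurcation point is created. We may thus assume that near $\partial P$ the family is smooth, independent of the collar variable, and given by
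\begin{equation}\label{boundary}
f_\la(u+v)=|u|^2-|v|^2,\qquad u\in E^+_\la,\ v\in E^-_\la.
\end{equation}
Since $P$ is compact and $B(f)=\emptyset$, the origin is the only critical point of each $f_\la$ in a fixed ball. Replacing $f_\la(x)$ by $r^{-2}f_\la(rx)$ with $r$ small, we may assume that this ball has radius $2$.

\emph{Step 2: the bundle.} Let $\alpha\colon\R\to\R$ be smooth and non-decreasing, with $\alpha(y)<0$ for $y\le\frac14$ and $\alpha(y)=3$ for $y\geq\frac12$. Put
\[
h(y,w)=w^3-\alpha(y)w.
\]
The equation $\partial_wh=0$ reads $3w^2=\alpha(y)$, and then $h=-2w^3$. Hence
\begin{equation}\label{fold}
\partial_wh(y,w)=0\quad\Longrightarrow\quad y>\tfrac14,\quad|w|\le1,\quad|h(y,w)|\le2.
\end{equation}
Let $S^n=\{(x,y)\in\R^n\times\R:|x|^2+y^2=1\}$. For a constant $K\geq3$ define
\[
F_\la\colon S^n\times\R\to\R,\qquad F_\la(x,y,w)=Kf_\la(x)-h(y,w).
\]
We claim that for large $K$ zero is a regular value of every $F_\la$. At a critical point $\partial_wh=0$, so $y>\frac14$ and $x$ can be used as a coordinate on $S^n$. With $\tilde\alpha(x)=\alpha(\sqrt{1-|x|^2})$, the remaining equations are
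\[
K\nabla f_\la(x)=-w\nabla\tilde\alpha(x).
\]
In the region $\frac14\le y\le\frac12$ the right hand side is bounded, by \eqref{fold}, while $|\nabla f_\la|$ has a positive lower bound independent of $\la$. So for large $K$ there is no critical point in this region. For $y>\frac12$ the right hand side vanishes. Then $x=0$ and $w=\pm1$, and $F_\la=\pm2$. This proves the claim, and we fix $K$.

The zeros of the functions $F_\la$ lie in a fixed compact set, and this remains so under bounded perturbations of $f$. Approximate $f$ by a function which is smooth in $(\la,x)$ and equal to $f$ near $\partial P$, uniformly for $|x|\le1$ together with the first derivatives in $x$. If the approximation is close enough, zero is still a regular value of every $F_\la$. Then
\[
V=\{(\la,x,y,w):F_\la(x,y,w)=0\}\longrightarrow P
\]
is a proper smooth submersion, and hence a smooth bundle by Ehresmann's theorem.

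\emph{Step 3: the fibres over the boundary.} Put $A_\pm(y,w)=\frac12\big(1-y^2\pm h(y,w)/K\big)$. For $\la\in\partial P$, \eqref{boundary} gives
\begin{equation}\label{fibre}
V_\la=\{(u,v,y,w)\in E_\la^+\times E_\la^-\times\R^2:\ |u|^2=A_+(y,w),\ |v|^2=A_-(y,w)\}.
\end{equation}
Consider the compact plane region
\[
\Omega=\{A_+\geq0,\ A_-\geq0\}=\{(y,w):|h(y,w)|\le K(1-y^2)\},
\]
which does not depend on $\la$. We show that it is a smooth quadrilateral.

Let $y_*\in(\frac12,1)$ be defined by $K(1-y_*^2)=2$. If $A_\pm=0$ and $\partial_wA_\pm=0$ at a point of $\Omega$, then \eqref{fold} gives $y\geq y_*$, and so $\partial_yA_\pm=-y\neq0$. Thus $dA_\pm\neq0$ wherever $A_\pm=0$ in $\Omega$. Both functions vanish exactly at the four points $(-1,0)$, $(1,0)$ and $(1,\pm\sqrt3)$. There $dA_+$ and $dA_-$ are independent, because $d(A_++A_-)=-2y\,dy$ and $\partial_wh\neq0$. So $\Omega$ is a smooth surface with four corners.

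By \eqref{fold}, the slice of $\Omega$ at height $y$ is a point for $y=-1$ and one interval for $-1<y\le y_*$. For $y_*<y<1$ it consists of three disjoint intervals, which shrink to three points at $y=1$. Hence $\Omega$ is a disc. At each corner a side contained in $\{A_+=0\}$ meets a side contained in $\{A_-=0\}$, so these two kinds of sides alternate.

It follows that there is a diffeomorphism of manifolds with corners $(s,t)\colon\Omega\to[-1,1]^2$ which carries $\{A_+=0\}$ to $\{s=\pm1\}$ and $\{A_-=0\}$ to $\{t=\pm1\}$. Since $A_\pm$ vanish to first order on these sides, we have $A_+=a_+^2(1-s^2)$ and $A_-=a_-^2(1-t^2)$ with smooth positive functions $a_\pm$ on $\Omega$. By \eqref{fibre}, the map
\[
(u,v,y,w)\longmapsto\big((u/a_+,\,s),\ (v/a_-,\,t)\big)
\]
is a bijection of $V_\la$ onto $S(E_\la^+\oplus\R)\times S(E_\la^-\oplus\R)$. It is smooth in all variables including $\la$, and so is its inverse.
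\end{proof}

We need the following facts about higher Franz--Reidemeister torsion, which is constructed in \cite{Ig1}. They are stated in this form in \cite{Ig2} (Sections 2--4 and 6 of the arXiv version), where $\ch_{4j}$ denotes one half of our class.

\begin{theorem}[Igusa]\label{thm:igusa}
Let $j\geq1$. Consider smooth bundles $V\to N$ with closed orientable fibre over a compact connected smooth manifold, possibly with boundary, such that $\pi_1(N)$ acts trivially on the rational homology of the fibre. They have a characteristic class $\tau(V)\in H^{4j}(N;\R)$, natural under pull-back, with the following properties. If $\xi,\eta$ are oriented vector bundles over $N$ of ranks $p+1,q+1\geq2$, then
\begin{align*}
\tau(S(\eta))&=\tfrac12(-1)^{j+q}\,\zeta(2j+1)\,\ch_{4j}(\eta),\\
\tau(S(\xi)\times_NS(\eta))&=\chi(S^q)\,\tau(S(\xi))+\chi(S^p)\,\tau(S(\eta)).
\end{align*}
Here $\zeta$ is the Riemann zeta function and $\chi$ the Euler characteristic.
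\end{theorem}

\begin{prop}\label{prop:obstr}
If $B(f)=\emptyset$, then:
\begin{itemize}
\item[i)] $\partial^*\ch_{4j}(E^-)=0$ in $H^{4j+1}(P,\partial P;\Q)$ for all $j\geq0$;
\item[ii)] if $P=D^k$, the bundle $E^-$ has constant rank and is stably trivial.
\end{itemize}
\end{prop}

\begin{proof}
Adding to $f$ a fixed non-degenerate quadratic form in new variables adds trivial summands to $E^\pm$. This changes neither the hypothesis nor the conclusions. We may therefore assume that the ranks $p,q$ of $E^+,E^-$ satisfy $p>q\geq1$ at each point of $\partial P$.

The fibres of the bundle $V$ of Proposition \ref{prop:bundle} are all diffeomorphic, and $q$ is the least positive degree in which $S^p\times S^q$ has non-zero homology. So $q$ is constant on $\partial P$, which is i) for $j=0$. Adding further variables, we arrange that $p$ is even and $q$ is odd, still with $p>q$.

Let $j\geq1$. Each homology group of $S^p\times S^q$ is $0$ or $\Z$, so $\pi_1(P)$ acts on it by signs. The action becomes trivial on a finite connected covering of $P$. Finite coverings induce injections in relative rational cohomology, so for the proof of i) we may assume that the action is trivial. Then $E^\pm$ are orientable, since their orientation characters are given by the actions on $H_p$ and $H_q$. Theorem \ref{thm:igusa}, applied on each component of $\partial P$, gives
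\[
\tau(V)|_{\partial P}=2\,\tau(S(E^-\oplus\R))=(-1)^{j+1}\zeta(2j+1)\,\ch_{4j}(E^-).
\]
As $\zeta(2j+1)\neq0$, the class $\ch_{4j}(E^-)$ extends to a real class on $P$. This proves i).

Now let $P=D^k$. The case $k=1$ has been settled. If $k=4j+1>1$, then i) gives $\ch_{4j}(E^-)=0$, and $\ch_{4j}$ is injective on $\widetilde{KO}(S^{4j})=\Z$. It remains to consider $k\equiv2,3\pmod8$. The bundle $V$ over the disc is trivial, so we have maps
\[
S(E^-\oplus\R)\longrightarrow V|_{S^{k-1}}\cong S^{k-1}\times S^p\times S^q\longrightarrow S^q,
\]
the first of which is $z\mapsto((0,1),z)$. On each fibre the composite induces an isomorphism on $H_q$. By Dold's theorem \cite{Do1}, $S(E^-\oplus\R)$ is fibre homotopically trivial. For $k=2$ this implies that $E^-$ is orientable, hence trivial. For $k>2$ we use Adams' theorem \cite{Ad} that $J\colon\pi_r(SO)\to\pi_r^s$ is injective for $r>0$, $r\equiv0,1\pmod8$. With $r=k-2$, it shows that $E^-$ is stably trivial.
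\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Assume that $B(\psi)=\emptyset$.

i) The disc is contractible, so Lemma \ref{lem:red} gives a finite dimensional family $f$ with $B(f)=\emptyset$ and $\Sf(L)=-\partial^*[E^-]$. This class is zero by Proposition \ref{prop:obstr} ii).

ii) Suppose that some $\sfl_d(L)$ is non-zero, and take the least such $d$. Rational homology is spanned by images of fundamental classes of oriented manifolds, by Thom's theorem (see \cite[Chapter II]{CF}). Hence there are a compact connected oriented smooth $d$-manifold $P$ and a map $\gamma\colon(P,\partial P)\to(\Lambda,\Lambda_0)$ with $\gamma^*\sfl_d(L)\neq0$.

We may assume that $\partial P\neq\emptyset$. Indeed, if $P$ is closed, we use the path connectedness of $\Lambda$ to deform $\gamma$ until it maps a closed disc to a point of $\Lambda_0$. Removing the interior of this disc does not change the image of the fundamental class in $H_d(\Lambda,\Lambda_0)$.

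The family $\psi_{\gamma(\cdot)}$ over $P$ has no bifurcation. Consider the image of $\Sf(L\circ\gamma)$ in $KO^1(P)$. Its Chern character vanishes in degrees less than $d$ by the choice of $d$. It vanishes in the other degrees because $H^i(P;\Q)=0$ for $i\geq d$. So this image has finite order $N$. The family
\[
\psi_{\gamma(\cdot)}(x_1)+\dots+\psi_{\gamma(\cdot)}(x_N)+\tfrac12\|u\|^2-\tfrac12\|v\|^2,
\]
with $u,v$ in infinite dimensional Hilbert spaces, has no bifurcation either. By properties i) and iii) of Section \ref{sec:sfl}, its family of Hessians is homotopic to a constant. Lemma \ref{lem:red} now yields a finite dimensional family $f$ over $P$ with $B(f)=\emptyset$ and $-\partial^*[E^-]=N\Sf(L\circ\gamma)$. Therefore
\[
-\partial^*\ch_{d-1}(E^-)=N\gamma^*\sfl_d(L)\neq0,
\]
which contradicts Proposition \ref{prop:obstr} i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
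Put $B=B(\psi)$. If $\Lambda\setminus B$ is disconnected, then $\dim B\geq n-1$ by \cite[Chapter IV]{HW}. Otherwise $\Lambda\setminus B$ is path connected, and Theorem \ref{thm:multi} shows that $\sfl_d(L)$ restricts to zero on $(\Lambda\setminus B,\Lambda_0)$. The exact sequence of the triple gives $H^d(\Lambda,\Lambda\setminus B;\Q)\neq0$. By duality \cite[VIII.7]{Do2},
\[
\check H^{n-d}_c(B;\Q)\cong H_d(\Lambda,\Lambda\setminus B;\Q)\neq0,
\]
and so $\dim B\geq n-d$.

For sharpness, choose a family $R$ of orthogonal involutions over $S^{d-1}$ whose negative bundle generates $\widetilde{KO}(S^{d-1})$. Put $L_{(\la',\la'')}=|\la'|\,R_{\la'/|\la'|}$ on $\R^d\times\R^{n-d}$. The corresponding family of quadratic forms has $\sfl_d(L)\neq0$ and bifurcation set $\{0\}\times\R^{n-d}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
The class $\Sf(L)$ does not change when the disc is shrunk. So one implication is Theorem \ref{thm:multi} i).

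Suppose that $\Sf(L)=0$. On a small closed disc $D$ about $0$, the spectral projection belonging to the eigenvalues near zero is continuous. Hence $L|_D$ is orthogonally equivalent to $\ell\oplus T$, where $T$ is invertible, $\ell_\la\in\Sym(p+q)$ and $\ell_0=0$. By property ii) of Section \ref{sec:sfl}, the negative bundle of $\ell$ over $\partial D$ is stably trivial.

The space of invertible matrices in $\Sym(p+q)$ of norm one and Morse index $q$ is homotopy equivalent to the Grassmannian of $q$-planes in $\R^{p+q}$. For $p,q\geq k$, the map from this Grassmannian to $BO$ is injective on $\pi_{k-1}$. Thus there is a homotopy $g_t$ of maps from $D\setminus\{0\}$ into this space, with $g_1=\ell/\|\ell\|$ and with $g_t$ equal to a fixed matrix for $t\le\frac12$. As in \eqref{cone}, put
\[
A(\la,s)=(\|\ell_\la\|+s-|\la|)\,g_{|\la|/s}(\la)\quad\text{for }|\la|<s,
\]
and $A(\la,s)=\ell_\la$ otherwise. This map is continuous, and invertible for $s>0$. Lemma \ref{lem:slow} with $O=D$ gives a family with Hessians $\ell$ and no bifurcation. Adding $\frac12\ip{T_\la y}{y}$ and undoing the equivalence, we obtain such a family with Hessians $L$.
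\end{proof}

\section{Bifurcation of periodic orbits of Hamiltonian systems}\label{sec:ham}

Let $\sigma$ be the standard symplectic matrix on $\R^{2n}$, and consider
\begin{equation}\label{ham}
\sigma u'(t)+\nabla_u\mathcal H(\la,t,u(t))=0,\qquad u(0)=u(2\pi).
\end{equation}
We assume that $\mathcal H$ is $2\pi$-periodic in $t$ and that $\nabla_u\mathcal H(\la,t,0)=0$. We also assume that $\mathcal H$ and its first two derivatives in $u$ are continuous and grow at most polynomially in $u$, uniformly in $(\la,t)$. Put $A_\la(t)=D_u\nabla_u\mathcal H(\la,t,0)$, and call $\la$ \emph{resonant} if $\sigma u'+A_\la(t)u=0$ has a non-zero $2\pi$-periodic solution. The solutions of \eqref{ham} are the critical points of a family $\psi$ on $H^{1/2}(S^1,\R^{2n})$, and $\ker L_\la$ is the space of periodic solutions of the linearized equation \cite[Sections 6 and 8]{PW}.

\begin{prop}
\begin{itemize}
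\item[i)] Let $\Lambda=I$. If the non-resonant parameters are dense and include $a$ and $b$, then \eqref{ham} has at least $|\sfl(L,I)|/(2n)$ bifurcation points.
\item[ii)] Let $\Lambda=D^k$, $k\geq2$. Assume that $A_\la$ is independent of $t$ and that no point of $S^{k-1}$ is resonant. Let $N\geq\max_\la\|A_\la\|$ be an integer. If the bundle over $S^{k-1}$ formed by the negative spaces of
\[
A_\la\oplus\bigoplus_{j=1}^N\begin{pmatrix}A_\la&-j\sigma\\ j\sigma&A_\la\end{pmatrix}
\]
is not stably trivial, then \eqref{ham} has a bifurcation point.
\end{itemize}
\end{prop}

\begin{proof}
Since $\dim\ker L_\la\le2n$, assertion i) follows from Corollary \ref{cor:count}. In ii), the operator $L_\la$ preserves each Fourier mode. It acts on the constants by $2\pi A_\la$, and on the coefficients of $\sin jt$ and $\cos jt$ by $\pi/j$ times the $j$-th block above. It is invertible on the sum of the modes with $j>N$. By properties i) and ii) of Section \ref{sec:sfl} we have $\Sf(L)\neq0$, and Theorem \ref{thm:multi} applies.
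\end{proof}

\end{document}
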